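\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathrsfs,hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{definition}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\J}{\mathcal{J}}
\renewcommand{\L}{\mathscr{L}}
\newcommand{\tribu}{\boldsymbol{\Sigma}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\val}{val}

\title[Filtrations of noisy additive cellular automata]{Factor Filtrations of Noisy Additive Cellular Automata: Product Type at Every Noise Level}
\author{Claude}
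\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lanthier and de la Rue proved that the factor filtration of the cellular automaton $x(i)+x(i+1)$, perturbed by independent errors, is dynamically standard when the error rate exceeds a percolation threshold. We show that no threshold is needed. At every error rate in $(0,1)$ the filtration is dynamically of product type, and it is even generated by an i.i.d.\ field which is equivariant in both space and time. For an arbitrary additive cellular automaton over a finite Abelian group, in any dimension and with any error law, we prove that the factor filtration is dynamically of product type if and only if its tail is trivial. The proofs use a multiscale real-time coupling and a dynamical version of Vershik's theorem.
\end{abstract}

\maketitle

\section{Introduction}

A backward filtration is an increasing sequence $\F=(\F_n)_{n\le0}$ of sigma-algebras. It is \emph{of product type} when independent random variables generate it, and \emph{Kolmogorovian} when $\bigcap_n\F_n$ is trivial. Vershik~\cite{V} discovered that the second property does not imply the first, even when each $\F_n$ is obtained from $\F_{n-1}$ by adding an independent variable. The obstruction can be expressed in terms of couplings built one time step after another~\cite{ES,L}.

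All our probability spaces are standard, sigma-algebras are taken modulo null sets, and $\L(X)$ and $\tribu(X)$ denote the law of $X$ and the sigma-algebra it generates. A \emph{dynamical system} $(\Omega,\PP,T)$ is a measure-preserving action $(T^i)_{i\in\ZZ^d}$, $d\ge1$, and a \emph{$T$-process} is a field of the form $U(i)=U(0)\circ T^i$.

Lanthier and de la Rue~\cite{LR} began the classification of \emph{factor filtrations} $(\F,T)$, those in which every $\F_n$ is $T$-invariant. Such a filtration is \emph{dynamically of product type} if a sequence of independent $T$-processes generates it. It is \emph{dynamically standard} if an equivariant copy of it is immersed in a factor filtration which is dynamically of product type. They showed that these requirements are strictly stronger than their static counterparts. Benzoni~\cite{Be1,Be2} has since developed the theory. In this paper we settle the questions that~\cite{LR} leaves open about its main example, and we treat the whole class of automata to which this example belongs.

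\subsection{Filtrations built from noisy additive cellular automata}

Let $\AA$ be a non-trivial compact metrizable Abelian group, and let $\|a\|$ be the distance from $a$ to $0$ for an invariant metric. An \emph{additive cellular automaton} on $\AA^{\ZZ^d}$ is a map
\[
 Fx(i)=\sum_{|j|_\infty\le\rho}f_j\bigl(x(i+j)\bigr),
\]
where $\rho\ge1$ is an integer and the $f_j$ are continuous endomorphisms of $\AA$. Let $\nu$ be a probability measure on $\AA$. We call it \emph{aperiodic} if it is not carried by a coset of a proper closed subgroup.

\begin{definition}[Noisy orbit]
An \emph{$(F,\nu)$-orbit} is a sequence $(X_n)_{n\le0}$ of $\AA$-valued $T$-processes such that, for each $n$, the error
\[ \xi_n:=X_n-FX_{n-1} \]
has law $\nu^{\otimes\ZZ^d}$ and is independent of $(X_m)_{m<n}$. Its factor filtration is given by $\F_n=\tribu(X_m:m\le n)$.
\end{definition}

The basic example has $d=1$ and $\tau x(i)=x(i)+x(i+1)$. The Haar measure $\mu$ of $\AA^\ZZ$ is invariant for the Markov chain $X_n=\tau X_{n-1}+\xi_n$. We write $(\F^{\tau,\nu},\sigma)$ for the factor filtration of the stationary chain with marginal $\mu$, where $\sigma$ is the spatial shift. The probabilistic cellular automaton $\tau_\eps$ of~\cite{LR} corresponds to a finite $\AA$ and to the law $\nu_\eps$ which gives mass $1-\eps$ to $0$ and equal masses to the other elements.

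\subsection{Earlier work and results}

Theorem~3.17 of~\cite{LR} and its proof show that $(\F^{\tau,\nu_\eps},\sigma)$ is dynamically standard when
\[ (1-p_c)\frac{|\AA|-1}{|\AA|}<\eps\le\frac{|\AA|-1}{|\AA|}, \]
where $p_c\in[2/3,3/4]$ is the critical value of oriented site percolation. Section~3.3.6 of that paper asks whether the filtration is then dynamically of product type, and whether dynamical standardness persists for small $\eps$. It gives evidence against the latter: by a theorem of Bramson and Neuhauser~\cite{BN}, the natural greedy coupling fails for small $\eps$.

Later B\'erard~\cite{B2} proved that, for $\AA=\ZZ/2\ZZ$ and small $\eps$, no coupling given by i.i.d.\ nearest-neighbour update functions makes all initial conditions coalesce. On the positive side, the chain is exponentially ergodic for all $0<\eps<1$ (see~\cite{MST,MT}), and so it admits a coupling from the past~\cite{B1}. That coupling advances by blocks of several time steps, whereas the classification of filtrations requires one step at a time.

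We answer both questions positively, for every group and every error law that could allow it.

\begin{theo}\label{thm:tau}
Let $\AA$ be a compact metrizable Abelian group and $\nu$ a probability measure on $\AA$. The following are equivalent:
\begin{itemize}
\item $(\F^{\tau,\nu},\sigma)$ is dynamically of product type;
\item $\F^{\tau,\nu}$ is Kolmogorovian;
\item $\nu$ is aperiodic.
\end{itemize}
In particular, $(\F^{\tau,\nu_\eps},\sigma)$ is dynamically of product type for every $0<\eps<1$.
\end{theo}

Over finite groups, the particular form of $\tau$ plays no role.

\begin{theo}\label{thm:general}
Let $\AA$ be finite, let $F$ be any additive cellular automaton on $\AA^{\ZZ^d}$, and let $\nu$ be any probability measure on $\AA$. The factor filtration of an $(F,\nu)$-orbit is dynamically of product type if and only if it is Kolmogorovian. This is always the case when $\nu$ is aperiodic.
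\end{theo}

The construction of~\cite{LR} for large $\eps$ is also equivariant in time, which the definition of product type does not require. We can keep this feature at every noise level.

\begin{theo}\label{thm:stationary}
Let $\AA$ be finite and let $\nu$ have full support. Let $(X_n)_{n\in\ZZ}$ be the stationary chain defined by $\tau$ and $\nu$. There is a measurable map $X\mapsto\eta=(\eta_n(i))_{(n,i)\in\ZZ^2}$, commuting with all space-time shifts, such that the $\eta_n(i)$ are i.i.d.\ with law $\nu$ and
\[ \tribu(\eta_m:m\le n)=\tribu(X_m:m\le n)\qquad\text{for all }n\in\ZZ. \]
\end{theo}

Section~\ref{sec:criterion} reduces the product type property to the existence of couplings. Section~\ref{sec:coupling} builds these couplings and proves Theorem~\ref{thm:tau}. The idea is to ignore the current discrepancies between the two copies and to work on those forecast for the final time. At each of many decreasing scales, we erase the forecast on a fixed fraction of the space not yet treated. Theorems~\ref{thm:general} and~\ref{thm:stationary} are proved in Sections~\ref{sec:general} and~\ref{sec:stationary}.

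\section{Dynamical I-cosiness and Bernoulli innovations}\label{sec:criterion}

\subsection{A dynamical version of Vershik's theorem}

We recall two definitions from~\cite{LR}. A \emph{dynamical real-time coupling} of $(\F,T)$ is a pair $\F',\F''$ of equivariant copies of $\F$ in one dynamical system, which are \emph{jointly immersed}. This means that $\F'_n$ is independent of $\F'_{n-1}\vee\F''_{n-1}$ given $\F'_{n-1}$, and symmetrically. The coupling is \emph{$n_0$-independent} if $\F'_{n_0}$ and $\F''_{n_0}$ are independent. The two copies of an $\F_0$-measurable variable $Y$ are written $Y'$ and $Y''$.

The factor filtration is \emph{dynamically I-cosy} if, for each finite-valued $\F_0$-measurable $Y$ and each $\delta>0$, some dynamical real-time coupling is $n_0$-independent for some $n_0$ and satisfies $\PP(Y'\ne Y'')<\delta$. Since $\EE|Y'-Y''|$ is a $2$-Lipschitz function of $Y\in L^1$, it is enough to make $\EE|Y'-Y''|$ arbitrarily small for each $Y$ in a dense subset of $L^1(\F_0)$.

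Dynamical standardness implies dynamical I-cosiness~\cite[Theorem~3.10]{LR} (the proof is the same for all $d$). Benzoni~\cite{Be1} showed that the converse is false in general. It does hold under a natural homogeneity assumption.

\begin{definition}[Bernoulli innovations]
A $T$-process is \emph{Bernoulli} if its coordinates are i.i.d.\ and not constant. Let $\xi$ be a Bernoulli $T$-process independent of an invariant sigma-algebra $\G$. A \emph{recoding of $\xi$ over $\G$} is a $T$-process $\eta$ with the law of $\xi$, independent of $\G$, and such that $\G\vee\tribu(\eta)=\G\vee\tribu(\xi)$.

A factor filtration \emph{has Bernoulli innovations} if, for each $n\le0$, we have $\F_n=\F_{n-1}\vee\tribu(\xi_n)$ for a Bernoulli $T$-process $\xi_n$ independent of $\F_{n-1}$. An \emph{innovation at time $n$} is then any recoding of $\xi_n$ over $\F_{n-1}$.
\end{definition}

\begin{theo}\label{thm:criterion}
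A dynamically I-cosy factor filtration with Bernoulli innovations is generated by a sequence of innovations. Hence, for factor filtrations with Bernoulli innovations, dynamical I-cosiness, dynamical standardness and dynamical product type are equivalent.
\end{theo}

The plan of the proof is that of the static theorem~\cite{V,ES,L}. The additional work is to approximate couplings by \emph{equivariant} adapted bijections. A static approximation result of this kind appears in~\cite{BPS}.

\subsection{Approximating joinings by recodings}

Distances between laws on a finite set are in total variation, and laws of finite-valued processes carry the weak topology. Put $Q_\ell=\{0,\dots,\ell-1\}^d$.

Given a box $Q$, a \emph{$\gamma$-tower of shape $Q$} is defined by an event $G$, its base, such that the \emph{tiles} $i+Q$ with $T^i\omega\in G$ are disjoint and cover the origin with probability at least $1-\gamma$. Let $\beta$ be a Bernoulli $T$-process. By Rokhlin's lemma for $\ZZ^d$~\cite{KW}, there are towers with base in $\tribu(\beta)$ for all $Q$ and all $\gamma>0$. A translate of a base is a base. Conditioning on $\beta$ and using mixing, we get
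\begin{equation}\label{eq:mixing}
 \PP(A\cap T^{-j}G)\longrightarrow\PP(A)\PP(G)\qquad(|j|\to\infty)
\end{equation}
for every event $A$ and every $G\in\tribu(\beta)$.

By stationarity, the law of a $T$-process $U$ on $Q_h$ is within $\gamma$ of the average over $j\in Q$ of $\L(U|_{j+Q_h}\mid G)$. When $Q=Q_{m\ell}$, we cut each tile into $m^d$ translates of $Q_\ell$, called \emph{blocks}. We then obtain the following fact, for any stationary process $V$.
\begin{itemize}
\item[$(\star)$] Suppose that, given $G$, the pattern of $U$ on a uniformly chosen block of $Q$ has a law within $\gamma'$ of $\L(V|_{Q_\ell})$. Then $\L(U|_{Q_h})$ is within $\gamma+\gamma'+dh/\ell$ of $\L(V|_{Q_h})$.
\end{itemize}

\begin{lemma}\label{lem:seed}
Let $\beta$ be a Bernoulli $T$-process, $U$ a finite-valued $T$-process, and $V$ a finite-valued stationary process. Then $\L(U)\otimes\L(V)$ is a limit of laws $\L(U,\tilde V)$, where $\tilde V$ is a $\tribu(\beta)$-measurable $T$-process.
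\end{lemma}

\begin{proof}
For large $m$, choose a pattern on $Q_{m\ell}$ whose block frequencies are close to $\L(V|_{Q_\ell})$. Write it on every tile of a $\frac1m$-tower with base in $\tribu(\beta)$, and write a fixed symbol elsewhere. By $(\star)$, the law of the resulting process $\tilde V$ is close to $\L(V)$ when $\ell$ is large. By~\eqref{eq:mixing}, a distant translate of $\tilde V$ is as required.
\end{proof}

\begin{lemma}\label{lem:matching}
Let $(E,\varrho)$ be a probability space, $q$ a measurable map from $E$ to a finite set $B$, and $\pi$ a coupling of $q_*\varrho$ with itself. There are measure-preserving bimeasurable bijections $\Psi_k$ of $(E^k,\varrho^{\otimes k})$ such that the empirical law of the pairs $\bigl(q(x_s),q(\Psi_k(x)_s)\bigr)$, $1\le s\le k$, tends to $\pi$ in probability.
\end{lemma}

\begin{proof}
Since its marginals are equal, $\pi$ is a convex combination of uniform measures on directed cycles in $B$ (loops included). Rounding down the coefficients gives non-negative integer matrices $A_k\le(k-k^{2/3})\pi$, whose row and column sums agree, with $A_k/k\to\pi$.

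With probability tending to $1$, each letter occurs in the word $q(x)\in B^k$ at least as often as the corresponding row sum of $A_k$. Let $\mathcal T$ be the set of rearrangements of such a word. Add a non-negative diagonal matrix to $A_k$ so that its row and column sums become the letter counts of $\mathcal T$. The added entries sum to $o(k)$.

Join $b\in\mathcal T$ to $b'\in\mathcal T$ if this matrix counts the pairs $(b_s,b'_s)$. The resulting bipartite graph has edges, and it is regular because the symmetric group acts transitively on $\mathcal T$. So it has a perfect matching $\psi$. On the remaining words let $\psi$ be the identity.

For each $b\in B^k$, fix a permutation of coordinates that sends $b$ to $\psi(b)$, and let $\Psi_k$ act on $\{q(x)=b\}$ by this permutation. It maps this set onto $\{q(x)=\psi(b)\}$ and preserves the measure.
\end{proof}

\begin{lemma}\label{lem:step}
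Let $\G$ be an invariant sigma-algebra for which some Bernoulli $T$-process is measurable. Let $\xi$ be a Bernoulli $T$-process independent of $\G$, and $q$ a measurable map from its state space to a finite set. Let $(W,\beta',\beta'')$ be a finite-valued stationary process in which each of $\beta'$ and $\beta''$ has the law of $q\xi$ and is independent of $W$.

If $W_s$ are $\G$-measurable $T$-processes with $\L(W_s)\to\L(W)$, then there are recodings $\eta^s$ of $\xi$ over $\G$ with
\[ \L(W_s,q\xi,q\eta^s)\longrightarrow\L(W,\beta',\beta''). \]
\end{lemma}

\begin{proof}
Fix $s$ and $\ell$. Let $\pi_w$ be the law of $(\beta',\beta'')|_{Q_\ell}$ given $W|_{Q_\ell}=w$. It is a self-coupling of $\L(q\xi|_{Q_\ell})$; if $w$ has probability zero, take any self-coupling. Take a $\frac1m$-tower of shape $Q_{m\ell}$ with base $G\in\G$. By~\eqref{eq:mixing}, we may assume that conditioning on $G$ changes the law of $W_s|_{Q_{m\ell}}$ by less than $1/m$.

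In each tile and for each $w$, list in lexicographic order the blocks on which $W_s$ reads $w$. Apply the bijection of Lemma~\ref{lem:matching} for $\pi_w$ to the restrictions of $\xi$ to these blocks. Leave $\xi$ unchanged outside the tiles, and call the result $\eta$. The construction is equivariant. Given $\G$, the map $\xi\mapsto\eta$ is a measure-preserving bijection. Hence $\eta$ is a recoding.

There are finitely many $w$, and lists of bounded length contain a vanishing proportion of the blocks as $m\to\infty$. So, given $G$, the law of the pattern of $(W_s,q\xi,q\eta)$ on a uniformly chosen block tends to
\[ \PP(W_s|_{Q_\ell}=w)\,\pi_w(b',b''). \]
As $s\to\infty$, this tends to $\L\bigl((W,\beta',\beta'')|_{Q_\ell}\bigr)$. We conclude by $(\star)$, letting $\ell$ grow slowly with $s$ and taking $m$ large enough for each $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
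Consider an $n_0$-independent dynamical real-time coupling. We prove the following claim by induction on $n\in\{n_0,\dots,0\}$.
\begin{quote}
If $U,V$ are finite-valued $\F_n$-measurable $T$-processes, then $\L(U',V'')$ is a limit of laws $\L(U,\tilde V)$, where each $\tilde V$ is a $T$-process measurable with respect to some innovations $\eta_{n_0},\dots,\eta_n$.
\end{quote}
For $n=n_0$ this is Lemma~\ref{lem:seed} with $\beta=\xi_{n_0}$.

Let $n>n_0$. By approximation, we may assume that $U$ and $V$ are finite-range codings of $(U_-,q\xi_n)$ and $(V_-,q\xi_n)$. Here $q$ is finite-valued and $U_-,V_-$ are finite-valued $\F_{n-1}$-measurable $T$-processes. Put $W=(U'_-,V''_-)$. By joint immersion, each of $q\xi'_n$ and $q\xi''_n$ is independent of $W$. By induction, $\L(W)$ is a limit of laws $\L(U_-,\tilde V_-)$. Lemma~\ref{lem:step}, with $\G=\F_{n-1}$, gives innovations $\eta_n$ such that
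\[ \L(U_-,\tilde V_-,q\xi_n,q\eta_n)\longrightarrow\L(U'_-,V''_-,q\xi'_n,q\xi''_n). \]
We obtain $\tilde V$ by applying the coding that defines $V$ to $(\tilde V_-,q\eta_n)$. The claim follows.

Let $Y$ be finite-valued and $\F_m$-measurable, and let $\delta>0$. Apply the claim to $U=V=(Y\circ T^i)_i$ and to a coupling with $\PP(Y'\ne Y'')<\delta$, where we may assume $n_0\le m$. We obtain innovations $\eta_{n_0},\dots,\eta_m$ and a function of them which equals $Y$ with probability greater than $1-\delta$.

Let $(A_s)$ be a dense sequence of events in $\F_0$, each repeated infinitely often. Suppose that $\eta_{m+1},\dots,\eta_0$ have been chosen before step $s$. Since $\F_0=\F_m\vee\tribu(\eta_{m+1},\dots,\eta_0)$, the event $A_s$ is within $1/s$ of an event of $\tribu(Y,\eta_{m+1},\dots,\eta_0)$, for some finite-valued $\F_m$-measurable $Y$. Choose $\eta_{n_0},\dots,\eta_m$ as above with $\delta=1/s$.

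In the end, $(\eta_k)_{k\le0}$ generates $\F_0$. Each $\F_n$ contains $\tribu(\eta_k:k\le n)$ and is independent of $(\eta_{n+1},\dots,\eta_0)$. It therefore equals $\tribu(\eta_k:k\le n)$.
\end{proof}

\section{A shift-invariant real-time coupling}\label{sec:coupling}

\subsection{Clearing cubes}

Let $\tilde\nu$ be the law of the difference of two independent variables of law $\nu$. Its support is symmetric and contains $0$. Let $H$ be the closed subgroup generated by this support, so that $\nu$ is aperiodic exactly when $H=\AA$. Let $K$ be the smallest closed subgroup of $\AA^{\ZZ^d}$ which contains $H^{\ZZ^d}$ and satisfies $FK\subset K$. It is shift-invariant.

In an $(F,\nu)$-orbit the coset $\xi_n+K$ is deterministic, so $X_n+K$ is a function of $X_{n-1}+K$. Hence
\begin{equation}\label{eq:tail}
 X_n+K\ \text{ is measurable with respect to }\ \textstyle\bigcap_m\F_m .
\end{equation}

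Our two copies will use the same error at every site, except at some \emph{released} sites where their errors are independent. This leads to the following game, in which the \emph{lag} $k$ is the number of steps left before the final time.

Let $w\in\AA^{\ZZ^d}$ be the initial \emph{forecast}, and let $\zeta_k(i)$ be i.i.d.\ with law $\tilde\nu$. A \emph{strategy on the lags $[a,b)$} chooses sets $C_k\subset\ZZ^d$ for $k=b-1,\dots,a$, in this order. The set $C_k$ is a measurable function of $w$ and of the $\zeta_{k'}$ with $k<k'<b$. At lag $k$ we add $F^k(\one_{C_k}\zeta_k)$ to the forecast.

\begin{definition}[Clearing in linear time]\label{def:linear}
The pair $(F,\nu)$ \emph{clears cubes in linear time} if, for each $\delta>0$, there is an integer $C\ge2$ with the following property. For all large $L$ there is a strategy on the lags $[L,CL)$ such that, from every $w\in F^{CL}K$, with probability at least $1/2$ the final forecast has norm at most $\delta$ at all sites of $Q_L$.
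\end{definition}

This is a static property: nothing is required outside $Q_L$. It nevertheless implies the dynamical one.

\begin{prop}\label{prop:multiscale}
Suppose that $(F,\nu)$ clears cubes in linear time. If $(X_n)$ is an $(F,\nu)$-orbit such that each $X_n+K$ is almost surely constant, then its factor filtration is dynamically of product type.
\end{prop}

\begin{proof}
If $\nu$ is a Dirac mass, then $K=\{0\}$ and the filtration is trivial. Otherwise the errors are Bernoulli innovations, and by Theorem~\ref{thm:criterion} it suffices to prove dynamical I-cosiness.

\emph{The strategy.} Fix $\delta>0$, the corresponding $C$, a large $L_0$, and an integer $J$. Put
\[ D=4\rho C+1,\qquad L_j=D^jL_0,\qquad b=L_J. \]
Partition $\ZZ^d$ into cubes of side $L_J$, using an independent offset which is uniform in $(\ZZ/L_J\ZZ)^d$. Subdivide each cube of side $L_{j+1}$ into $D^d$ cubes of side $L_j$, and call the central one its \emph{core}.

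Start from $w\in F^bK$ and perform the stages $j=J-1,\dots,0$. Stage $j$ uses the lags $[L_j,CL_j)$. These intervals are disjoint, and nothing is released at other lags. At the start of stage $j$ the forecast belongs to $F^{CL_j}K$.

At stage $j$, consider each cube of side $L_{j+1}$ which is not contained in a previously settled core. Run the strategy of Definition~\ref{def:linear} for the core of this cube, starting from the forecast at the beginning of the stage. If it succeeds, declare the core \emph{settled}.

Releases at distance more than $\rho CL_j$ from the core have no effect on it, and we omit them. The others change the forecast only within distance $2\rho CL_j$ of the core, hence only inside the cube. So different cubes do not interact, and the forecast on a settled core never changes again.

Given the past, each stage settles in expectation a proportion at least $D^{-d}/2$ of the unsettled sites of every cube of side $L_J$. The offset is uniform, so for any $w\in F^bK$ the final forecast $\hat w$ satisfies
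\begin{equation}\label{eq:small}
 \frac1{L_J^d}\,\EE\,\#\bigl\{i\in Q:\|\hat w(i)\|>\delta\bigr\}\le\bigl(1-D^{-d}/2\bigr)^J,
\end{equation}
where $Q$ is the cube of side $L_J$ containing the origin. The whole strategy commutes with translations, which also act on the offset. If $w$ is stationary, the left-hand side of~\eqref{eq:small} is therefore $\PP(\|\hat w(0)\|>\delta)$.

\emph{The coupling.} Fix $m\le0$. On a product system take the offset and two independent copies $X'$ and $X^*$ of $X$, with errors $\xi'$ and $\xi^*$. Play the strategy with
\[ w=F^b(X'_{m-b}-X^*_{m-b})\in F^bK,\qquad \zeta_k=\xi'_{m-k}-\xi^*_{m-k}. \]
Set $X''_n=X^*_n$ for $n\le m-b$, and $X''_n=FX''_{n-1}+\xi''_n$ afterwards. Here $\xi''_{m-k}(i)=\xi^*_{m-k}(i)$ if $i\in C_k$, and $\xi''_n(i)=\xi'_n(i)$ in all other cases.

The sets $C_k$ are predictable. So each of $\xi'_n$ and $\xi''_n$ has law $\nu^{\otimes\ZZ^d}$ given the offset and the past of $(X',X^*)$. Thus $X'$ and $X''$ define an $(m-b)$-independent dynamical real-time coupling, and
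\[ X'_n-X''_n=F^{n-m}\hat w\qquad(m\le n\le0). \]
Let $Y$ be a continuous function of finitely many $X_n(i)$ with $m\le n\le0$. By~\eqref{eq:small}, $\EE|Y'-Y''|$ is as small as we wish if $\delta$ is small and then $J$ is large. As $m$ varies, such functions are dense in $L^1(\F_0)$.
\end{proof}

\subsection{The factor filtration $(\F^{\tau,\nu},\sigma)$}

The next lemma adapts the diagonal-by-diagonal coupling of~\cite[Section~2.4]{LR} to a general error law.

\begin{lemma}\label{lem:tau}
If $\nu$ is aperiodic, then $(\tau,\nu)$ clears cubes in linear time.
\end{lemma}

\begin{proof}
The supports of the convolution powers $\tilde\nu^{*s}$ increase, and their union is dense in $\AA$. By compactness, there are $s$ and $\alpha>0$ such that $\tilde\nu^{*s}$ gives mass at least $\alpha$ to every ball of radius $\delta$. From any starting point, the random walk with step law $\tilde\nu$ therefore reaches $\{\|a\|\le\delta\}$ in mean time at most $s/\alpha$.

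Releasing the site $i$ at lag $k$ adds $\zeta_k(i)$ to the forecast at $i$, and changes nothing to the right of $i$. Treat the sites $i=L-1,\dots,0$ in turn, releasing only $i$ until the forecast there has norm at most $\delta$. By Markov's inequality, with probability at least $1/2$ this takes at most $2Ls/\alpha$ steps. So $C=\lceil2s/\alpha\rceil+1$ works.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tau}]
Here $K=H^\ZZ$. If $\nu$ is aperiodic, then $K=\AA^\ZZ$, and Lemma~\ref{lem:tau} and Proposition~\ref{prop:multiscale} give dynamical product type. This implies the Kolmogorov property by the zero-one law. Finally, if $H\ne\AA$, then $X_0+K$ is not constant because $X_0$ has law $\mu$. By~\eqref{eq:tail}, the filtration is then not Kolmogorovian.
\end{proof}

\section{Arbitrary additive cellular automata}\label{sec:general}

In this section $\AA$ is finite. If the filtration is Kolmogorovian, then $X_n+K$ is constant by~\eqref{eq:tail}. The same holds if $\nu$ is aperiodic, since $K$ is then the whole group. So Theorem~\ref{thm:general} follows from Proposition~\ref{prop:multiscale} and the next result.

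\begin{prop}\label{prop:linear}
Over a finite Abelian group, every pair $(F,\nu)$ clears cubes in linear time.
\end{prop}

The triangular structure used for $\tau$ is no longer available. We first write the forecast as the effect of fictitious errors near a corner of the backward light cone (Lemma~\ref{lem:plan}). Then we cancel these errors (Lemma~\ref{lem:clear}).

\subsection{Algebraic setting}

The group $M$ of finitely supported configurations is a module over
\[ R=\ZZ[x^{\pm1},t]=\ZZ[x_1^{\pm1},\dots,x_d^{\pm1},t], \]
where $x^i$ translates supports by $i$ and $t$ acts as $F$. We identify $\AA$ with the configurations supported at the origin, and we put $N=RH$. Then $K$ is the closure of $N$.

A polynomial $P\in H[x^{\pm1},t]$ defines an element $[P]$ of $N$, and $P\mapsto[P]$ is $R$-linear and onto. Releasing the site $i$ at lag $k$ adds $[\zeta_k(i)x^it^k]$ to the forecast. We denote by $M_{>L}$ the group of elements of $M$ which vanish on $[-L,L]^d$.

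Fix $\lambda\in\RR^d$ with rationally independent coordinates. Let $\chi\ne t^r$ be monic of degree $r$ in $t$. Its \emph{velocities} are the vectors $i/l\in\QQ^d$ such that $l\ge1$ and $x^it^{r-l}$ occurs in $\chi$. Its \emph{extreme velocity} is the velocity $v$ that minimizes $\lambda\cdot v$.

\subsection{Moving the forecast to a corner of the light cone}

The proof of the next lemma is a Liouville-type estimate.

\begin{lemma}\label{lem:plan}
Let $\chi\in\FF_p[x^{\pm1}][t]$ be monic, irreducible and different from $t$, with degree $r$ and extreme velocity $v$. There is a constant $c$ such that, for all $L\ge1$ and $n\ge0$, every $f\in\FF_p[x^{\pm1}][t]$ satisfies
\[ f\equiv t^ny+e\pmod\chi \]
for some $y$ and $e$ of degree less than $r$ in $t$, where
\begin{itemize}
\item the monomials $x^it^l$ of $y$ satisfy $\lambda\cdot(i+nv)\ge-cL$;
\item the monomials $x^it^l$ of $e$ satisfy $|i|_\infty>L$.
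\end{itemize}
\end{lemma}

\begin{proof}
Let $\omega$ be a non-zero linear form on the quotient by $\chi$ which vanishes on all $x^it^l$ with $l<r$ and $|i|_\infty>L$. By duality, it suffices to find $l<r$ and $i$ with $\lambda\cdot(i+nv)\ge-cL$ and $\omega(x^it^{n+l})\ne0$.

Put $a_k=\sum_i\omega(x^it^k)x^{-i}$. Then $a_0,\dots,a_{r-1}$ are supported in $[-L,L]^d$ and are not all zero. The sequence $(a_k)$ satisfies the linear recurrence with characteristic polynomial $\chi$, so it consists of Laurent polynomials.

Let $\val(a)$ be the minimum of $\lambda\cdot j$ over the monomials $x^j$ of $a$, and extend this valuation to an algebraic closure of $\FF_p(x)$. We must prove that
\begin{equation}\label{eq:liouville}
 \min_{0\le l<r}\val(a_{n+l})\le n\,\lambda\cdot v+O(L),
\end{equation}
where the implied constants depend only on $\chi$ and $\lambda$.

Let $\theta_1,\dots,\theta_r$ be the roots of $\chi$, counted with multiplicity. For some $l\ge1$, their $l$-th elementary symmetric function has valuation $l\,\lambda\cdot v$. So we may assume $\val(\theta_1)\le\lambda\cdot v$.

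For a root $\theta$, write $\chi(t)/(t-\theta)=\sum_{l<r}\psi_l(\theta)t^l$. Here $\psi_l$ is a fixed monic polynomial of degree $r-1-l$ over $\FF_p[x^{\pm1}]$. The polynomial $P=\sum_{l<r}a_l\psi_l$ is non-zero and has degree less than $r$. Since $\chi$ is irreducible, the resultant $\prod_sP(\theta_s)$ is non-zero.

This resultant is a fixed form of degree $r$ in $a_0,\dots,a_{r-1}$, with coefficients in $\FF_p[x^{\pm1}]$. It is thus a Laurent polynomial with exponents $O(L)$, and its valuation is $O(L)$. Each factor has valuation at least $-O(L)$, so $\val P(\theta_1)\le O(L)$. Finally, the recurrence gives
\[ \sum_{l<r}\psi_l(\theta_1)\,a_{n+l}=\theta_1^{\,n}P(\theta_1), \]
and~\eqref{eq:liouville} follows.
\end{proof}

\subsection{Cancelling errors near the corner}

\begin{lemma}\label{lem:clear}
Let $\chi=t^r+\sum_{l=1}^r\sum_jc_{j,l}x^jt^{r-l}\in R$ with $r\ge1$. Let $v\in\QQ^d$ satisfy $\lambda\cdot(j-lv)\ge0$ whenever $c_{j,l}\ne0$. For every $c>0$ there is an integer $c'\ge1$ such that the following holds for all large $L$ and all $n\ge(c'+1)L$.

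Suppose that all monomials $x^it^k$ of $P_0\in H[x^{\pm1},t]$ satisfy $k\ge n$ and $\lambda\cdot(i+kv)\ge-cL$. Then there is a strategy on the lags $[n-c'L,n)$, with finite sets $C_k$, such that with probability at least $1-e^{-L}$ the polynomial
\[ P=P_0+\sum_k\sum_{i\in C_k}\zeta_k(i)x^it^k \]
satisfies $[P]\in\chi N+M_{>L}$.
\end{lemma}

\begin{proof}
We divide $P$ by $\chi$ while its coefficients $P(i,k)$ are being revealed. Put $u(i,k)=0$ for large $k$, and define, for decreasing $k$,
\begin{equation}\label{eq:division}
 u(i,k)=P(i,k)-\sum_{j,l}c_{j,l}\,u(i-j,k+l)\ \in H.
\end{equation}
For now we let the game and this recursion continue through negative lags.

\emph{Lines.} For $z\in\ZZ^d+\ZZ v$, the \emph{line} $z$ is the set of points $(i,k)$ with $i+kv=z$. It has one point every $m$ lags, where $m$ is the least positive integer with $mv\in\ZZ^d$. Let $E$ be the finite set of non-zero vectors $j-lv$ with $c_{j,l}\ne0$. They are rational, so $\lambda\cdot e>0$ for all $e\in E$.

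In~\eqref{eq:division}, a point of the line $z$ is influenced only by the lines $z$ and $z-e$, $e\in E$, at the $r$ preceding lags. We will release nothing on lines with $\lambda\cdot z<-cL$, so $u$ vanishes on them.

Let $\mathcal Z$ be the set of lines $z$ with $\lambda\cdot z\ge-cL$ from which $[-2L,2L]^d$ can be reached by zero or more steps in $E$. A path in $\mathcal Z$ with steps in $E$ has $O(L)$ vertices, and $|\mathcal Z|=O(L^d)$. So there are $e^{O(L)}$ such paths. If $z\in\mathcal Z$, each predecessor $z-e$ either belongs to $\mathcal Z$ or satisfies $\lambda\cdot(z-e)<-cL$.

\emph{The strategy.} Starting from lag $n-1$, a line of $\mathcal Z$ becomes \emph{active} once all its predecessors in $\mathcal Z$ are finished. We release exactly the points of active lines. An active line is \emph{finished} at the first lag $k$ such that $u$ vanishes at all its points with lag in $[k,k+r)$. By induction, $u$ vanishes on a finished line at all smaller lags, and an active line receives no contribution from other lines.

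\emph{Duration of an active period.} On an active line, the vector $y\in H^r$ of the last $r$ values of $u$ evolves by $y\mapsto Ay+\iota\zeta$. Here $A$ is a fixed integer companion matrix, $\iota$ is the inclusion of the first coordinate, and $\zeta$ is a fresh variable of law $\tilde\nu$. We check that $0$ can be reached from every $y$ in a bounded number of steps.

By triangularity, $-y=\sum_{j<r}A^j\iota h_j$ for some $h_j\in H$. Write each $h_j$ as a sum $h_{j,1}+\dots+h_{j,|H|}$ of elements of the support of $\tilde\nu$. Choose $\ell\ge r$ with $A^{2\ell}=A^\ell$ on $H^r$. Over $(|H|+1)\ell$ steps, take $h_{j,a}$ as the input that ends up multiplied by $A^{a\ell+j}$, and take $0$ for the other inputs. The final state is
\[ A^\ell y+\sum_{j<r}A^{\ell+j}\iota h_j=0. \]
Hence there is a constant $\theta>0$ such that the duration $\Delta_z$ of the active period of $z$ satisfies $\EE[e^{\theta\Delta_z}]\le2$, conditionally on everything before its start.

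\emph{Total duration.} The time needed to finish all lines is the maximum of $\sum\Delta_z$ over paths in $\mathcal Z$. Along a fixed path the active periods follow one another, so $\EE\exp(\theta\sum\Delta_z)\le2^{O(L)}$. By a union bound, for a large constant $c'$ all lines are finished within $c'L$ lags with probability at least $1-e^{-L}$. We stop the game at lag $n-c'L\ge L$.

On this event, put $U=\sum_{k\ge r}\sum_iu(i,k)x^it^{k-r}$. By~\eqref{eq:division}, $P-\chi U$ has degree less than $r$. For large $L$, its coefficient at $(i,k)$ is a combination of values $u(i-j,k+l)$ with $k+l<2r$. If $|i|_\infty\le L+\rho r$, these points lie on lines in $[-2L,2L]^d$, and the values are zero. Thus $[P-\chi U]\in M_{>L}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:linear}]
Write $|\AA|=q_1\cdots q_s$ as a product of primes. Each quotient $q_1\cdots q_{l-1}M/q_1\cdots q_lM$ is finitely generated over $\FF_{q_l}[x^{\pm1}]$. By the Cayley--Hamilton theorem, a monic polynomial in $t$ annihilates it. Factoring these polynomials, we obtain ideals $I_j=(p_j,\chi_j)$ of $R$ with
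\[ I_1\cdots I_gM=0, \]
where $p_j$ is prime, and $\chi_j$ is monic and irreducible modulo $p_j$. We choose $\chi_j$ with the same monomials as its reduction.

Order the factors so that those equal to $t$ come first, say for $j\le g_0$. Order the others so that $\lambda\cdot v_j$ is non-increasing, where $v_j$ is the extreme velocity of $\chi_j$. Put $N_j=I_1\cdots I_jN$, with $N_0=N$.

Say that a forecast has \emph{level $j$} if it agrees on $[-L,L]^d$ with an element of $N_j$. For large $L$, every $w\in F^{CL}K$ has level $g_0$, because $t^{g_0}N\subset N_{g_0}$. A forecast of level $g$ vanishes on $Q_L$. It remains to pass from level $j-1$ to level $j>g_0$, using the lags just below a given $n$.

Since $R$ is Noetherian, $N_{j-1}$ has a fixed finite set of generators $[P_a]$. The forecast agrees on $[-L,L]^d$ with some $\sum_af_a[P_a]$. By Lemma~\ref{lem:plan}, applied with $2L$, we have $f_a\equiv t^ny_a+e_a$ modulo $I_j$. For large $L$, $e_a[P_a]\in M_{>L}$. So the forecast agrees on $[-L,L]^d$ with an element of $[P_0]+N_j$, where
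\[ P_0=t^n\sum_ay_aP_a. \]
The monomials $x^it^k$ of $P_0$ satisfy $k\ge n$ and $\lambda\cdot(i+kv_j)\ge-cL$, for a constant $c$ independent of $n$ and $L$.

By our ordering, Lemma~\ref{lem:clear} applies to $\chi=\chi_1\cdots\chi_j$ and $v=v_j$. Since $\chi N\subset N_j$, it brings the forecast to level $j$ within $c'_jL$ lags, except with probability $e^{-L}$. Take $C=2+\sum_jc'_j$ and begin with $n=CL$. All steps succeed with probability at least $1-ge^{-L}$.
\end{proof}

\section{Innovations that are stationary in time}\label{sec:stationary}

We now prove Theorem~\ref{thm:stationary}. So $\AA$ is finite, $F=\tau$, and $\nu$ has full support. The coupling of Section~\ref{sec:coupling} makes the two copies agree only near the final time. Here they must agree at most times, which needs a different strategy. We then conclude by the Baire category method of Burton and Rothstein~\cite{BR}, applied to one-sided joinings as in the work of Hoffman and Rudolph~\cite{HR}.

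\subsection{Confining the discrepancies to a few residue classes}

Fix $\alpha\in(0,1)$ with $\nu\ge\alpha/|\AA|$ everywhere. As in the strategies $S_a$ of~\cite[Section~2.4]{LR}, two errors can be coupled so that they differ by a prescribed $a\in\AA$ with probability $\alpha$, and are equal otherwise. Indeed, given $\tilde\xi$ of law $\nu$, let $B=1$ with probability $\alpha/(|\AA|\nu(\tilde\xi))$, and $B=0$ otherwise. Then $\PP(B=1)=\alpha$ and $\tilde\xi$ is uniform given $B=1$. Hence
\begin{equation}\label{eq:mark}
 \xi=\tilde\xi+Ba
\end{equation}
has law $\nu$.

\begin{lemma}\label{lem:track}
Let $\delta>0$ and let $N$ be large enough. Let $Z_1$ be a stationary $\AA$-valued process, and let $B_n(i)\in\{0,1\}$ be i.i.d.\ with mean $\alpha$, independent of $Z_1$. Using an independent periodic offset, one can choose $a_n(i)\in\AA$ predictably and shift-equivariantly so that the sequence $Z_n=\tau Z_{n-1}+B_na_n$ satisfies
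\[ \frac1N\sum_{n=1}^N\PP\bigl(Z_n(0)\ne0\bigr)<\delta. \]
The required size of $N$ does not depend on $Z_1$.
\end{lemma}

\begin{proof}
The primary components of $\AA$ can be controlled separately, and a union bound combines them. So assume that $p^r\AA=0$ with $p$ prime. Put $e=p^{r-1}$ and choose $s_0$ with $(e+1)(1-\alpha)^{s_0}\le1/2$. Let $q>s_0$ be a large power of $p$, and let $P=eq$. Since $(1+x)^q\equiv1+x^q$ modulo $p$, we have
\begin{equation}\label{eq:frobenius}
 \tau^P=(\mathrm{Id}+\sigma^q)^e\quad\text{on }\AA^\ZZ .
\end{equation}
Using a uniform offset, label the residue classes modulo $q$ consecutively by $0,\dots,q-1$. Call \emph{checkpoints} the times congruent to $1$ modulo $P$, and \emph{periods} the intervals between them. By~\eqref{eq:frobenius}, without control the classes do not interact from one checkpoint to the next.

For $s=q-1,\dots,s_0$ in turn, devote $J=\lfloor\sqrt N\rfloor$ periods to the class $s$. In such a period, at each time $n$ that is $k<s_0$ steps before the closing checkpoint, set
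\[ a_n(i)=-(\tau^{k+1}Z_{n-1})(i)\quad\text{for all }i\text{ in the class }s. \]
All other $a_n(i)$ are zero. At the closing checkpoint, the control at $i$ affects only the sites $i-k,\dots,i$. Apart from $i$, these lie in classes smaller than $s$. If one of the $s_0$ variables $B_n(i)$ equals $1$, the value at $i$ at that checkpoint is $0$.

Condition on the offset. By~\eqref{eq:frobenius} and the choice of $s_0$, each of the $J$ periods at least halves the supremum of $\PP(Z(i)\ne0)$ over the class $s$. Afterwards this class evolves freely at checkpoints. So at every later checkpoint up to time $N$, each of its sites is non-zero with probability at most $N2^{-J}$.

All control ends by time $qPJ=o(N)$. At a time that is $j<P$ steps after a later checkpoint, we get
\[ \PP\bigl(Z(0)\ne0\bigr)\le\#\Bigl\{l\le j: p^r\nmid\tbinom jl\Bigr\}\Bigl(\frac{s_0}q+N2^{-J}\Bigr). \]
By Kummer's theorem, $p^r$ divides $\binom jl$ when adding $l$ and $j-l$ in base $p$ produces at least $r$ carries. This happens whenever both numbers have the digit $p-1$ in $r$ common positions. So only $o(P^2)$ pairs $0\le l\le j<P$ are exceptions as $q\to\infty$. Since $P=eq$, the average of the bound over $j$ is at most $o(1)+PN2^{-J}$. We choose $q$ large, and then $N$ large.
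\end{proof}

\subsection{Stationary real-time joinings}

Let $\J$ be the set of $\ZZ^2$-invariant laws of pairs $(X,\eta)$ of $\AA$-valued fields with the following property. For every $n$, each of the rows $\xi_n=X_n-\tau X_{n-1}$ and $\eta_n$ has law $\nu^{\otimes\ZZ}$ given
\[ \G_{n-1}=\tribu(X_m,\eta_m:m<n). \]
These conditions are closed, so $\J$ is compact and metrizable. It is non-empty, as we may take $\eta=\xi$.

Let $\vartheta<1$ be the largest modulus of a non-trivial Fourier coefficient of $\nu$. If $\psi$ is a non-trivial character of $\AA^\ZZ$, so is each $\psi\circ\tau^k$, because $\tau$ is onto. Hence, under any element of $\J$,
\begin{equation}\label{eq:fourier}
 \bigl|\EE[\psi(X_n)\mid\G_{n-D}]\bigr|\le\vartheta^D\qquad(D\ge1).
\end{equation}
In particular $X$ is the stationary chain with marginal $\mu$.

A function is \emph{local} if it depends on finitely many coordinates. Let $\J_1(\delta)$ be the set of $\Lambda\in\J$ such that $\Lambda(X_0(0)\ne g(\eta))<\delta$ for some local $g$. Define $\J_2(\delta)$ by exchanging $X$ and $\eta$. Both sets are open.

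\begin{prop}\label{prop:dense}
For each $\delta>0$, the sets $\J_1(\delta)$ and $\J_2(\delta)$ are dense in $\J$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:stationary}]
By Baire's theorem, some $\Lambda$ lies in all the sets $\J_1(1/s)\cap\J_2(1/s)$, $s\ge1$. Under $\Lambda$, each of $X$ and $\eta$ is an equivariant function of the other. The rows $(\eta_m)_{m>n}$ are independent of $\G_n$, so $X_n$ is a function of $(\eta_m)_{m\le n}$. Likewise, $X$ is determined by $(X_m)_{m\le n}$ and $(\xi_m)_{m>n}$, and the latter rows are independent of $\G_n$. So $\eta_n$ is a function of $(X_m)_{m\le n}$.
\end{proof}

To prove Proposition~\ref{prop:dense}, we paste together joinings defined on finitely many rows. A \emph{strip of height $N$} is a $\sigma$-invariant law $\kappa$ of $(X_0,\xi_1,\eta_1,\dots,\xi_N,\eta_N)$ under which $X_0$ has law $\mu$, and each of $\xi_n$ and $\eta_n$ has law $\nu^{\otimes\ZZ}$ given the rows of smaller index. In a strip we set $X_n=\tau X_{n-1}+\xi_n$.

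\begin{lemma}\label{lem:paste}
Let $\kappa$ be a strip of height $N$, let $\ell\ge1$, and let $\gamma>0$. There are $\Lambda\in\J$ and a $\gamma$-tower of shape $\{0,\dots,N\}\times\{0,\dots,\ell-1\}$, whose base $G$ is a local event of $\eta$, with the following property. The restriction of $(X_0,\xi_1,\eta_1,\dots,\xi_N,\eta_N)$ to $\{0,\dots,\ell-1\}$ has, under $\Lambda(\cdot\mid G)$, a law within $\gamma$ of its law under $\kappa$.

The same holds with $G$ a local event of $X$.
\end{lemma}

\begin{proof}
Take a $\gamma/2$-tower of this shape for the Bernoulli shift $\nu^{\otimes\ZZ^2}$. Approximate its base by a local event, and discard the tiles that then overlap. This gives a $\gamma$-tower with a local base $G$, whose tiles are disjoint for every configuration. After a translation, $G$ depends only on rows of index at most $-D$, with $D$ as large as we wish. We read this event on $\eta$ for the first statement, and on $\xi$ for the second. The tiles that meet a given row are then determined by the earlier rows.

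Given the past, draw the next row $(\xi_n,\eta_n)$ as follows. On row $k\ge1$ of a tile, use the conditional law under $\kappa$ of $(\xi_k,\eta_k)$ given $(X_0,\xi_1,\eta_1,\dots,\xi_{k-1},\eta_{k-1})$, all restricted to $\{0,\dots,\ell-1\}$. At all other sites, and on tiles where the conditioning has probability zero, take $\xi_n(i)=\eta_n(i)$ i.i.d.\ with law $\nu$. All these draws are independent.

This rule is local and commutes with $\sigma$, and under it each of $\xi_n$ and $\eta_n$ has conditional law $\nu^{\otimes\ZZ}$. It defines a Feller kernel on the compact space of pasts of $(X,\eta)$. Ces\`aro averages started from a $\sigma$-invariant law give a stationary law $\Lambda\in\J$.

Given $G$ and the bottom row of the tile, the rest of the tile has the same conditional law as under $\kappa$. By~\eqref{eq:fourier}, the bottom row is within $\gamma$ of uniform given $G$ when $D$ is large.
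\end{proof}

Let $\ell\to\infty$ and $\gamma\to0$ in this lemma, and average over the position of the origin in its tile. The data in a tile determine $X$ at all its sites, except within distance $N$ of its right side. We obtain two consequences.
\begin{itemize}
\item[(a)] Let $f$ be a local function of $(X,\eta)$. Then $\int f\,d\Lambda$ is, up to $O_f(1/N)+o(1)$, the average of the $\kappa$-integrals of the time translates of $f$ that fit in the rows $2,\dots,N$.
\item[(b)] Let $g_1,\dots,g_N$ be local functions of $(\eta_1,\dots,\eta_N)$, and let $G$ be an event of $\eta$. By locating the tile and applying the appropriate $g_n$, we get a local $g$ with
\[ \Lambda\bigl(X_0(0)\ne g(\eta)\bigr)\le\frac1N\sum_{n=1}^N\kappa\bigl(X_n(0)\ne g_n\bigr)+\frac1N+o(1). \]
The same holds with $X$ and $\eta$ exchanged, if $G$ is an event of $X$ and the $g_n$ are local functions of $(X_0,\dots,X_N)$.
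\end{itemize}

\begin{proof}[Proof of Proposition~\ref{prop:dense}]
Fix $\Lambda_0\in\J$ and a neighbourhood of it, defined by finitely many local functions. Let $N$ be large.

\emph{Density of $\J_2(\delta)$.} Take independent rows $X_0,\xi_1,\dots,\xi_N$ with the required laws. Each is a Bernoulli $\sigma$-process. Apply Lemma~\ref{lem:step} for $n=1,\dots,N$ in turn. We obtain recodings $\eta_n$ of $\xi_n$ over $\tribu(X_0,\dots,X_{n-1})$ such that the law $\kappa$ of $(X_0,\xi_1,\eta_1,\dots,\xi_N,\eta_N)$ is as close as we wish to its law under $\Lambda_0$.

This $\kappa$ is a strip. In it each $\eta_n(0)$ is a function of $(X_0,\dots,X_N)$, and so can be approximated by local functions. By (a) and (b), pasting gives an element of $\J_2(\delta)$ in the chosen neighbourhood.

\emph{Density of $\J_1(\delta)$.} Now start from independent rows $\eta_1,\dots,\eta_N$. Apply Lemma~\ref{lem:seed}, and then Lemma~\ref{lem:step} for $n=2,\dots,N$. We obtain a $\tribu(\eta_1)$-measurable $\sigma$-process $\tilde X_1$, and recodings $\tilde\xi_n$ of $\eta_n$ over $\tribu(\eta_1,\dots,\eta_{n-1})$, such that
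\[ \L(\tilde X_1,\tilde\xi_2,\eta_2,\dots,\tilde\xi_N,\eta_N) \]
is as close as we wish to the law of $(X_1,\xi_2,\eta_2,\dots,\xi_N,\eta_N)$ under $\Lambda_0$. Put $\tilde X_n=\tau\tilde X_{n-1}+\tilde\xi_n$. This is a function of $\eta$.

Take $X_0$ and $\xi_1$ with the required laws, independent of each other and of $\eta$. For $n\ge2$, define $\xi_n$ from $\tilde\xi_n$ at each site by~\eqref{eq:mark}, using fresh randomness and the controls of Lemma~\ref{lem:track} for $Z=X-\tilde X$. Since the controls are predictable, this defines a strip $\kappa$.

If $N$ is large, the average over $n$ of $\PP(X_n(0)\ne\tilde X_n(0))$ is as small as we wish. So replacing $X$ by $\tilde X$ changes the averages in (a) by an arbitrarily small amount, and the pasted law lies in the chosen neighbourhood. By (b), with $g_n$ a local approximation of $\tilde X_n(0)$, it also lies in $\J_1(\delta)$.
\end{proof}

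\subsection{Remaining questions}

The proof of Theorem~\ref{thm:stationary} uses the full support of $\nu$ and the sparseness of Pascal's triangle modulo $p^r$. We do not know whether its conclusion holds for all the time-stationary Kolmogorovian orbits of Theorems~\ref{thm:tau} and~\ref{thm:general}. The category argument also gives only a measurable map, and one may ask whether it can be chosen finitary. Finally, Theorem~\ref{thm:general} is proved only for finite groups, and we leave open whether it extends to every additive cellular automaton over a compact Abelian group.

\end{document}
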